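\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvG}{\operatorname{div}_\Gamma}
\newcommand{\Pe}{\mathbb{P}_\varepsilon}
\newcommand{\nb}[1]{\|#1\|_{1,\varepsilon}}
\newcommand{\ns}[1]{\|#1\|_{H^1(\Gamma)}}
\newcommand{\nl}[1]{\|#1\|_{L^2(\Gamma)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\varepsilon}

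\begin{document}

\title[Stationary Navier--Stokes equations in a curved thin domain]{A short proof of difference estimates for the stationary Navier--Stokes equations in a curved thin domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miura's estimates for the difference between a weak solution to the stationary Navier--Stokes equations in a curved thin domain, under the slip boundary conditions, and a weak solution to the limit equations on a closed surface.
We parametrize the thin direction by volume.
Explicit formulas then extend surface fields and average bulk fields while preserving the divergence constraints exactly.
The extended surface solution satisfies the bulk equations up to a small residual, and one energy estimate yields all the difference estimates.
No $H^2$-regularity and no auxiliary elliptic problem is needed, and the uniform Korn inequality is proved along the way.
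The term $\eps^{\alpha/4}$ in the known error bound improves to $\eps^{\alpha/2}$.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

\subsection{Problem settings and the outline of the result}
Let $\Gamma\subset\mathbb{R}^3$ be a closed surface, $n$ its unit outward normal, and $g_0<g_1$ two functions on $\Gamma$.
Put $g=g_1-g_0$.
For small $\eps>0$, the surfaces $\Gamma_\eps^i=\{y+\eps g_i(y)n(y)\mid y\in\Gamma\}$, $i=0,1$, enclose the curved thin domain
\[
  \Oe=\{y+rn(y)\mid y\in\Gamma,\ \eps g_0(y)<r<\eps g_1(y)\}.
\]
A steady viscous flow in $\Oe$ that slips along $\Gamma_\eps=\Gamma_\eps^0\cup\Gamma_\eps^1$ is governed by
\begin{equation} \label{E:Bulk}
  \left\{
  \begin{aligned}
    -\nu\Delta u^\eps+(u^\eps\cdot\nabla)u^\eps+\nabla p^\eps=f^\eps,\quad \dv u^\eps&=0 &&\text{in }\Oe,\\
    u^\eps\cdot n_\eps=0,\quad 2\nu P_\eps D(u^\eps)n_\eps+\gamma_\eps^iu^\eps&=0 &&\text{on }\Gamma_\eps^i,\ i=0,1.
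  \end{aligned}
  \right.
\end{equation}
Here $\nu>0$ is fixed, the constants $\gamma_\eps^i\geq0$ measure friction, $n_\eps$ is the unit outward normal of $\Gamma_\eps$, $P_\eps=I_3-n_\eps\otimes n_\eps$, and $D(u)$ is the symmetric part of $\nabla u$.
The corresponding limit equations for a tangential field $v$ on $\Gamma$, with constants $\gamma^0,\gamma^1\geq0$, are
\begin{equation} \label{E:Lim}
  \left\{
  \begin{aligned}
    &-2\nu\Bigl\{P\dvG[gD_\Gamma(v)]-\frac1g(v\cdot\nG g)\nG g\Bigr\}+(\gamma^0+\gamma^1)v+g\overline{\nabla}_vv+g\nG q=gf,\\
    &\dvG(gv)=0,
  \end{aligned}
  \right.
\end{equation}
where $\overline{\nabla}$ is the covariant derivative and the other symbols are defined in Section \ref{S:Main}.

Miura \cite{MiuS} proved that a small solution to \eqref{E:Lim} approximates the solutions to \eqref{E:Bulk}.
Our aim is a short and self-contained proof of this result.
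Let $M_\tau$ be the tangential part of the average in the thin direction, $\bar v$ the constant normal extension of $v$, and $\Pe$ the projection onto the relevant solenoidal space.
In outline, the result reads as follows (Theorem \ref{T:Main} is the precise version and also covers $\nabla u^\eps$).

\begin{theorem} \label{T:Intro}
Under the assumptions of Section \ref{SS:Main}, let $u^\eps$ and $v$ be weak solutions to \eqref{E:Bulk} and \eqref{E:Lim}, and let $\|\Pe f^\eps\|_{L^2(\Oe)}^2\leq c_1\eps^{-1+\alpha}$ with $\alpha\in(0,1]$.
There are $c,\rho>0$ such that, if $\eps$ is small and $\ns{v}\leq\rho$, then
\begin{multline*}
  \ns{M_\tau u^\eps-v}+\eps^{-1/2}\|u^\eps-\bar v\|_{L^2(\Oe)}\\
  \leq c\biggl(\eps^{\alpha/2}+\sum_{i=0,1}\Bigl|\frac{\gamma_\eps^i}{\eps}-\gamma^i\Bigr|+\|M_\tau\Pe f^\eps-f\|_{H^{-1}(\Gamma,T\Gamma)}\biggr).
\end{multline*}
\end{theorem}

In \cite{MiuS} the first term on the right is $\eps^{\alpha/4}$.

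\subsection{Idea of the proof}
The proof in \cite{MiuS} averages the bulk equations and bounds the residual by the $H^2$-norm of $u^\eps$.
It therefore depends on regularity theory, on uniform estimates for the Stokes operator, and on trilinear estimates, taken from \cite{Miu1,Miu2,Miu3}.
Its extension and average also violate the divergence constraints, and elliptic problems on $\Oe$ and $\Gamma$ are solved to repair them.

We instead extend $v$ to a field $Lv$ on $\Oe$ and apply the usual uniqueness argument to $u^\eps-Lv$.
Two observations make this possible at the $H^1$ level.

The first concerns coordinates.
We label a point of a normal segment by the fraction $s$ of the volume lying below it.
The Jacobian is then independent of $s$.
Consequently a weighted push-forward $L$ along the level surfaces of $s$ is exactly solenoidal and impermeable, and it produces no shear strain at leading order.
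(With an affine coordinate, the solenoidal push-forward would have a shear proportional to the mean curvature.)
An explicit left inverse $Q$ of $L$ turns each bulk test function into an admissible surface test function.

The second concerns the viscous term.
Since a test function $\varphi$ is solenoidal, the normal--normal entry of $\nabla\varphi$ is determined by its tangential entries.
Thus the viscous and convection terms of $Lv$ both pair $\nabla\varphi$, at leading order, with a tangential tensor on $\Gamma$.
The single estimate \eqref{E:Q3} handles both.

\subsection{Literature overview}
The analysis of the Navier--Stokes equations in thin domains goes back to Raugel and Sell \cite{RS}.
Spherical shells were treated in \cite{TZ}, flat domains of variable thickness in \cite{IRS,HS}, and general curved thin domains in \cite{Miu1,Miu2,Miu3}, where the time-dependent version of \eqref{E:Lim} was derived.
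Averages that preserve the divergence constraint appear in \cite{TZ,IRS,HS} for those special geometries.

The closest work in method is Miura's paper \cite{MiuW} on nonstationary flow in a thin spherical shell.
There a solution on the sphere is extended to an approximate solution and compared with a bulk weak solution by a weak--strong uniqueness argument.
We use the same strategy.
Our $L$ is an instance of the classical Piola transform.
It is related to the extension of Killing fields by Lewicka and M\"uller \cite[Section 4]{LM} and to the impermeable extension in \cite{Miu2}, which are not solenoidal in general.
Wang and Braunstein \cite{WB} obtain solenoidal extensions on surfaces of revolution by adding correctors.
The uniform Korn inequality is due to \cite{LM}.
Our proof of it follows the two-step scheme of \cite{HS,Miu1}, namely integration by parts and then compactness, with the second step shortened by $L$ and $Q$.
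What we add is the exact pair $L,Q$ for general $\Gamma,g_0,g_1$ and the resulting comparison of the weak forms without second derivatives.

No result of these papers is used below.
Apart from calculus in a tubular neighborhood, we need only the basic density, trace, Sobolev, and Rellich theorems for $H^1$.

\subsection{Organization of this paper}
Section \ref{S:Main} contains the notations and the precise statements.
The coordinates and the operators $L$ and $Q$ are constructed in Section \ref{S:Tool}.
In Section \ref{S:Form} we compare the bulk and surface forms and prove uniform coerciveness.
Section \ref{S:Diff} completes the proofs.

\section{Notations and main results} \label{S:Main}
The letter $c$ stands for positive constants that do not depend on $\eps$, on the forces, or on the vector fields being estimated.
We write $O(\eps)$ for a quantity bounded by $c\eps$, and $\eps$ is always small.

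\subsection{Closed surface}
We take $\Gamma$ compact, connected, without boundary, and of class $C^5$, and $g_0,g_1\in C^4(\Gamma)$ with $g>0$.
Our conventions are $(a\otimes b)_{ij}=a_ib_j$, $A:B=\operatorname{tr}(A^TB)$, and $(\nabla u)_{ij}=\partial_iu_j$.
Let $P=I_3-n\otimes n$, let $\nG=P\nabla$ be the tangential gradient, and put $\dvG\eta=\operatorname{tr}\nG\eta$.
The Weingarten map $W=-\nG n$ is symmetric and $Wn=0$.
The surface strain rate tensor $D_\Gamma(\eta)$ is the symmetric part of $P(\nG\eta)P$.
If $\eta$ is tangential, differentiation of $\eta\cdot n=0$ gives
\begin{equation} \label{E:Gauss}
  \nG\eta=P(\nG\eta)P+(W\eta)\otimes n.
\end{equation}

Every point of a fixed tubular neighborhood of $\Gamma$ has a unique representation $x=y+rn(y)$ with $y\in\Gamma$.
The maps $x\mapsto y$ and $d(x)=r$ are of class $C^4$, and (see \cite[Section 14.6]{GT})
\[
  dx=J(y,r)\,dr\,d\mathcal{H}^2(y),\qquad J(y,r)=\det(I_3-rW(y)).
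\]
For a function $\eta$ on $\Gamma$ let $\bar\eta(x)=\eta(y)$.
Then $\nabla d=\bar n$, and we set $\partial_n=\bar n\cdot\nabla$.
The averages of a field $u$ on $\Oe$ are
\[
  Mu(y)=\frac{1}{\eps g(y)}\int_{\eps g_0(y)}^{\eps g_1(y)}u(y+rn(y))\,dr,\qquad M_\tau u=PMu.
\]

\subsection{Weak solutions}
Let $H^1(\Gamma,T\Gamma)$ be the space of tangential $H^1$ fields.
Its dual is $H^{-1}(\Gamma,T\Gamma)$, with a pairing $[\cdot,\cdot]$ that extends the inner product $(\cdot,\cdot)_\Gamma$ of $L^2(\Gamma)$.
Let $L_\sigma^2(\Oe)$ consist of the $u\in L^2(\Oe)^3$ with $\dv u=0$ in $\Oe$ and $u\cdot n_\eps=0$ on $\Gamma_\eps$, and put
\[
  X_\eps=L_\sigma^2(\Oe)\cap H^1(\Oe)^3,\qquad X_g=\{\eta\in H^1(\Gamma,T\Gamma)\mid\dvG(g\eta)=0\}.
\]
For $\eta\in X_g$ we write
\begin{equation} \label{E:MuV}
  \mu(\eta)=\frac{\eta\cdot\nG g}{g}=-\dvG\eta,\qquad V(\eta)=-W\eta+\mu(\eta)n.
\end{equation}
All bulk integrals are divided by $\eps$.
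Thus we set
\[
  \ip{u}{\varphi}=\eps^{-1}(u,\varphi)_{L^2(\Oe)},\qquad \nb{u}=\eps^{-1/2}\|u\|_{H^1(\Oe)},
\]
and define
\begin{align*}
  e_\eps(u,\varphi)&=2\nu\ip{D(u)}{D(\varphi)},\\
  a_\eps(u,\varphi)&=e_\eps(u,\varphi)+\sum_{i=0,1}\frac{\gamma_\eps^i}{\eps}(u,\varphi)_{L^2(\Gamma_\eps^i)},&
  b_\eps(u_1,u_2,\varphi)&=-\ip{u_1\otimes u_2}{\nabla\varphi}.
\end{align*}
Their counterparts on $X_g$ are
\begin{align*}
  e_g(\eta,\zeta)&=2\nu\bigl\{(gD_\Gamma(\eta),D_\Gamma(\zeta))_\Gamma+(g\mu(\eta),\mu(\zeta))_\Gamma\bigr\},\\
  a_g(\eta,\zeta)&=e_g(\eta,\zeta)+(\gamma^0+\gamma^1)(\eta,\zeta)_\Gamma,\qquad
  b_g(\eta_1,\eta_2,\zeta)=-(g\,\eta_1\otimes\eta_2,\nG\zeta)_\Gamma.
\end{align*}

\begin{definition}
Let $f^\eps\in L^2(\Oe)^3$ and $f\in H^{-1}(\Gamma,T\Gamma)$.
Weak solutions to \eqref{E:Bulk} and \eqref{E:Lim} are fields $u^\eps\in X_\eps$ and $v\in X_g$ satisfying, respectively,
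\begin{align}
  a_\eps(u^\eps,\varphi)+b_\eps(u^\eps,u^\eps,\varphi)&=\ip{f^\eps}{\varphi} &&\text{for all }\varphi\in X_\eps, \label{E:WB}\\
  a_g(v,\zeta)+b_g(v,v,\zeta)&=[f,g\zeta] &&\text{for all }\zeta\in X_g. \label{E:WS}
\end{align}
\end{definition}

\subsection{Main results} \label{SS:Main}
The assumptions and solution classes are those of \cite{MiuS}.
Let
\[
  \mathcal{K}_g=\{\eta\in H^1(\Gamma,T\Gamma)\mid D_\Gamma(\eta)=0,\ \eta\cdot\nG g=0\}.
\]
Since $\dvG\eta=\operatorname{tr}D_\Gamma(\eta)$, this is a subspace of $X_g$.
Let $\mathcal{R}$ be the space of fields $z(x)=a\times x+b$, $a,b\in\mathbb{R}^3$, that are tangent to $\Gamma$.
Its subspaces $\mathcal{R}_0$, $\mathcal{R}_1$, and $\mathcal{R}_g$ are defined by $z\cdot\nG g_0=0$, $z\cdot\nG g_1=0$, and $z\cdot\nG g=0$ on $\Gamma$, respectively.

\begin{assumption} \label{A}
We have $\gamma_\eps^0,\gamma_\eps^1\leq c\eps$.
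In addition, one of the following conditions is imposed:
\begin{itemize}
  \item[(A1)] for some fixed $i\in\{0,1\}$, $\gamma_\eps^i\geq c^{-1}\eps$ for all $\eps$;
  \item[(A2)] $\mathcal{K}_g=\{0\}$;
  \item[(A3)] $\mathcal{R}_g=\mathcal{R}_0\cap\mathcal{R}_1$, $\mathcal{R}_g|_\Gamma=\mathcal{K}_g$, and $\gamma_\eps^0=\gamma_\eps^1=0$ for all $\eps$.
\end{itemize}
\end{assumption}

Put $\mathcal{H}_\eps=L_\sigma^2(\Oe)$ in cases (A1) and (A2), and $\mathcal{H}_\eps=L_\sigma^2(\Oe)\cap\mathcal{R}_g^\perp$ in case (A3), the complement being taken in $L^2(\Oe)^3$.
Let $\Pe$ be the $L^2$-orthogonal projection onto $\mathcal{H}_\eps$, and let $\mathcal{V}_\eps=\mathcal{H}_\eps\cap X_\eps$.
On the surface, put $\mathbb{V}_g=X_g$ if $\gamma^0+\gamma^1>0$, and otherwise
\[
  \mathbb{V}_g=\{\eta\in X_g\mid(g\eta,z)_\Gamma=0\text{ for all }z\in\mathcal{K}_g\}.
\]
The error is measured by
\begin{gather*}
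  E=\eps+\kappa_\eps+\eps^{1/2}\|\Pe f^\eps\|_{L^2(\Oe)}+\|M_\tau\Pe f^\eps-f\|_{H^{-1}(\Gamma,T\Gamma)},\qquad
  \kappa_\eps=\sum_{i=0,1}\Bigl|\frac{\gamma_\eps^i}{\eps}-\gamma^i\Bigr|.
\end{gather*}

\begin{theorem} \label{T:Main}
Under Assumption \ref{A} there exist $\eps_0,\rho,c>0$ with the following property.
Let $\eps\in(0,\eps_0)$, $f\in H^{-1}(\Gamma,T\Gamma)$, and $f^\eps\in L^2(\Oe)^3$, with $f^\eps\in\mathcal{R}_g^\perp$ in case \textup{(A3)}.
If $u^\eps\in\mathcal{V}_\eps$ and $v\in\mathbb{V}_g$ are weak solutions to \eqref{E:Bulk} and \eqref{E:Lim} and $\ns{v}\leq\rho$, then
\begin{equation} \label{E:Main1}
  \ns{M_\tau u^\eps-v}+\ns{Mu^\eps-v}\leq cE
\end{equation}
and
\begin{equation} \label{E:Main2}
  \|u^\eps-\bar v\|_{L^2(\Oe)}+\bigl\|\overline{P}\nabla u^\eps-\overline{\nG v}\bigr\|_{L^2(\Oe)}+\bigl\|\partial_nu^\eps-\overline{V(v)}\bigr\|_{L^2(\Oe)}\leq c\eps^{1/2}E.
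\end{equation}
\end{theorem}

\begin{remark} \label{R:Comp}
The main results of \cite{MiuS} (Theorems 1.1, 2.5, and 2.6 there) assume in addition a compatibility condition on $f$, that
\begin{equation} \label{E:Force}
  \|\Pe f^\eps\|_{L^2(\Oe)}^2\leq c_1\eps^{-1+\alpha},\qquad\|M_\tau\Pe f^\eps\|_{H^{-1}(\Gamma,T\Gamma)}^2\leq c_2
\end{equation}
with $\alpha\in(0,1]$, and that $\gamma^0+\gamma^1>0$ in case (A1).
They bound $\ns{M_\tau u^\eps-v}$ and the left side of \eqref{E:Main2} as above, with $E$ replaced by
\[
  \eps^{\alpha/4}+\kappa_\eps+\|M_\tau\Pe f^\eps-f\|_{H^{-1}(\Gamma,T\Gamma)}.
\]
By \eqref{E:Force}, the first and third terms of $E$ add up to at most $(1+c_1^{1/2})\eps^{\alpha/2}$.
Hence Theorem \ref{T:Main} contains those results and Theorem \ref{T:Intro}.
In particular, $M_\tau u^\eps\to v$ in $H^1(\Gamma,T\Gamma)$ if also $\kappa_\eps\to0$ and $M_\tau\Pe f^\eps\to f$ in $H^{-1}(\Gamma,T\Gamma)$.
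\end{remark}

Like the theorems of \cite{MiuS}, Theorem \ref{T:Main} asserts only that some $\rho$ exists.
An explicit range for $\rho$ is noted in \cite[Remark 6.7]{MiuS}.
The next supplement, which is not needed for Theorem \ref{T:Main}, recovers it.

\begin{proposition} \label{P:Rho}
Suppose also that \eqref{E:Force} holds and that $\gamma^0+\gamma^1>0$ in case \textup{(A1)}.
Let $c_a,c_b>0$ satisfy $\ns{\eta}^2\leq c_aa_g(\eta,\eta)$ on $\mathbb{V}_g$ and $|b_g(\zeta,\eta,\zeta)|\leq c_b\ns{\eta}\ns{\zeta}^2$ on $X_g$.
Then Theorem \ref{T:Main} holds for every $\rho<(c_ac_b)^{-1}$, with $\eps_0$ and $c$ depending also on $\rho,c_1,c_2$.
\end{proposition}

\section{Fundamental tools} \label{S:Tool}

\subsection{Volume coordinates on the thin domain}
For $y\in\Gamma$ and $s\in[0,1]$, define $m(y)$ and $h(y,s)\in[g_0(y),g_1(y)]$ by
\begin{equation} \label{E:Defh}
  m(y)=\int_{g_0(y)}^{g_1(y)}J(y,\eps t)\,dt,\qquad\int_{g_0(y)}^{h(y,s)}J(y,\eps t)\,dt=s\,m(y).
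\end{equation}
The last integral is a polynomial in $(h,\eps)$ with coefficients in $C^3(\Gamma)$, and its $h$-derivative is close to $1$.
By the implicit function theorem, $h$ is of class $C^3$ in $(y,s,\eps)$ for small $|\eps|$, including $\eps=0$, where $J=1$.
With $Z=\Gamma\times[0,1]$ we therefore have
\begin{equation} \label{E:Exp}
  m=g+O(\eps),\qquad h=g_0+sg+O(\eps)\qquad\text{in }C^2(Z).
\end{equation}
The map $\Phi(y,s)=y+\eps h(y,s)n(y)$ is a diffeomorphism from $Z$ onto $\overline{\Oe}$ and sends $\Gamma\times\{i\}$ onto $\Gamma_\eps^i$.
Differentiating \eqref{E:Defh} gives $J(y,\eps h)\partial_sh=m$, so that
\begin{equation} \label{E:Vol}
  dx=\eps\,m(y)\,ds\,d\mathcal{H}^2(y).
\end{equation}
The area element of $\Gamma_\eps^i$ is $(1+O(\eps))\,d\mathcal{H}^2(y)$, because $\Phi(\cdot,i)=y+O(\eps)$ in $C^1(\Gamma)$.

From now on we identify a function $u$ on $\Oe$ with $u\circ\Phi$, and we regard functions on $\Gamma$ as functions on $Z$ independent of $s$.
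The operators $\nabla$, $\partial_n$, $D$ act in $x$, whereas $\nG$ and $\partial_s$ act in $(y,s)$.
Norms on $Z$ refer to $ds\,d\mathcal{H}^2$.
By \eqref{E:Vol}, $\|u\|_{L^2(Z)}$ and $\eps^{-1/2}\|u\|_{L^2(\Oe)}$ are equivalent uniformly in $\eps$.
With the symmetric matrix $B=I_3-\eps hW$, which commutes with $P$, the chain rule reads
\begin{equation} \label{E:Chain}
  \partial_su=\eps(\partial_sh)\,\partial_nu,\qquad\nG u=BP\nabla u+\eps\nG h\otimes\partial_nu.
\end{equation}
In particular,
\begin{equation} \label{E:Grad}
  |\partial_su|+|\nG u-P\nabla u|\leq c\eps|\nabla u|.
\end{equation}

We also need an extension of the boundary normal.
The function $\psi=(d-\eps\bar g_0)/\bar g$ is constant on each $\Gamma_\eps^i$, is bounded in $C^3(\overline{\Oe})$ uniformly in $\eps$, and satisfies $\nabla\psi=n/g+O(\eps)$ there.
Hence the unit field $N=\nabla\psi/|\nabla\psi|$ satisfies
\begin{equation} \label{E:N}
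  \|N\|_{C^2(\overline{\Oe})}\leq c,\qquad N=n+O(\eps),\qquad N=\pm n_\eps\ \text{ on }\Gamma_\eps.
\end{equation}

\begin{lemma} \label{L:Basic}
For $\varphi\in X_\eps$, $\hat\varphi=\int_0^1\varphi\,ds$, and every $s\in[0,1]$,
\begin{gather}
  \|\varphi\|_{L^6(Z)}\leq c\|\varphi\|_{H^1(Z)}\leq c\nb{\varphi}, \label{E:Sob}\\
  \nl{\varphi(\cdot,s)-\hat\varphi}+\nl{\hat\varphi\cdot n}\leq c\eps\nb{\varphi}. \label{E:Poin}
\end{gather}
\end{lemma}

\begin{proof}
The Sobolev inequality on the fixed manifold $Z$ and \eqref{E:Grad} give \eqref{E:Sob}.
Integration in $s$ bounds the first term of \eqref{E:Poin} by $\|\partial_s\varphi\|_{L^2(Z)}\leq c\eps\nb{\varphi}$.
At $s=0$ we have $|\varphi\cdot n|=|\varphi\cdot(n-N)|\leq c\eps|\varphi|$.
Replacing $\varphi(\cdot,0)$ by $\hat\varphi$ on both sides, by the bound just proved, gives the estimate for the second term.
\end{proof}

\subsection{Extension and average of solenoidal fields}
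For $\eta\in X_g$ and $\varphi\in X_\eps$ we define
\begin{equation} \label{E:LQ}
  L\eta=\frac gm(\eta\cdot\nG)\Phi=\frac gm\bigl\{B\eta+\eps(\eta\cdot\nG h)n\bigr\},\qquad
  Q\varphi=\frac mg\int_0^1B^{-1}P\varphi\,ds.
\end{equation}
These formulas show at once that $Q\varphi$ is tangential and $QL\eta=\eta$.

\begin{lemma} \label{L:L}
If $\eta\in X_g$, then $L\eta\in X_\eps$ and
\begin{gather}
  |L\eta-\eta|\leq c\eps|\eta|,\qquad\|L\eta-\eta\|_{H^1(Z)}\leq c\eps\ns{\eta}, \label{E:L1}\\
  \|\nabla L\eta-\nG\eta-n\otimes V(\eta)\|_{L^2(Z)}\leq c\eps\ns{\eta}. \label{E:L2}
\end{gather}
In particular, $\nb{L\eta}\leq c\ns{\eta}$.
\end{lemma}

\begin{proof}
By \eqref{E:Exp}, $L\eta-\eta$ is the product of $\eta$ with a matrix that is $O(\eps)$ in $C^1(Z)$.
This gives \eqref{E:L1} and $L\eta\in H^1(\Oe)^3$.
For $p\in C^1(\overline{\Oe})$, the chain rule yields $m\,L\eta\cdot\nabla p=g\eta\cdot\nG p$.
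Hence, by \eqref{E:Vol} and $\dvG(g\eta)=0$,
\[
  \ip{L\eta}{\nabla p}=\int_0^1\bigl(g\eta,\nG p(\cdot,s)\bigr)_\Gamma\,ds=0.
\]
Since $p$ is arbitrary, $L\eta\in X_\eps$.
As $g/m$ does not depend on $s$, \eqref{E:Chain} and \eqref{E:Exp} give
\begin{align*}
  \partial_nL\eta&=\frac gm\Bigl\{-W\eta+\frac{\eta\cdot\nG\partial_sh}{\partial_sh}\,n\Bigr\}=V(\eta)+O(\eps)|\eta|,\\
  P\nabla L\eta&=B^{-1}(\nG L\eta-\eps\nG h\otimes\partial_nL\eta)=\nG\eta+O(\eps)(|\eta|+|\nG\eta|).
\end{align*}
Now \eqref{E:L2} follows from $\nabla L\eta=P\nabla L\eta+n\otimes\partial_nL\eta$.
\end{proof}

\begin{lemma} \label{L:Q}
If $\varphi\in X_\eps$, then $Q\varphi\in X_g$ and
\begin{equation} \label{E:Q2}
  \ns{Q\varphi}\leq c\nb{\varphi},\qquad\nl{\varphi(\cdot,s)-Q\varphi}\leq c\eps\nb{\varphi}\quad(0\leq s\leq1).
\end{equation}
Moreover, for every $T\in L^2(\Gamma)^{3\times3}$ with $T=PTP$,
\begin{equation} \label{E:Q3}
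  \bigl|\ip{T}{\nabla\varphi}-(gT,\nG Q\varphi)_\Gamma\bigr|\leq c\eps\nl{T}\nb{\varphi}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(m/g)B^{-1}=I_3+O(\eps)$ in $C^1(Z)$, \eqref{E:Sob} gives
\begin{equation} \label{E:Q1}
  \ns{Q\varphi-P\hat\varphi}\leq c\eps\nb{\varphi}.
\end{equation}
Together with Lemma \ref{L:Basic}, this proves \eqref{E:Q2}.
For $q\in C^1(\Gamma)$ we have $\partial_n\bar q=0$, and so $\nabla\bar q=B^{-1}\nG q$ by \eqref{E:Chain}.
Therefore $(gQ\varphi,\nG q)_\Gamma=\ip{\varphi}{\nabla\bar q}=0$, that is, $Q\varphi\in X_g$.

Next, $T:\nabla\varphi=T:P\nabla\varphi$.
By \eqref{E:Exp}, \eqref{E:Vol}, and \eqref{E:Grad}, we may thus replace $\ip{T}{\nabla\varphi}$ by $(gT,\nG\hat\varphi)_\Gamma$, with an error of the size allowed in \eqref{E:Q3}.
Writing $\hat\varphi=P\hat\varphi+(\hat\varphi\cdot n)n$ and using $Tn=0$, we get
\[
  T:\nG\hat\varphi=T:\nG(P\hat\varphi)-(\hat\varphi\cdot n)\,T:W.
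\]
An application of \eqref{E:Q1} and \eqref{E:Poin} finishes the proof.
\end{proof}

\section{Estimates for the bilinear and trilinear forms} \label{S:Form}
Assumption \ref{A} is in force from here on.

\subsection{Comparison of the bulk and surface forms}

\begin{lemma} \label{L:Form}
For $\eta\in X_g$, $\varphi\in X_\eps$, and $F\in L^2(\Oe)^3$,
\begin{align}
  |e_\eps(L\eta,\varphi)-e_g(\eta,Q\varphi)|&\leq c\eps\ns{\eta}\nb{\varphi}, \label{E:Ce}\\
  |a_\eps(L\eta,\varphi)-a_g(\eta,Q\varphi)|&\leq c(\eps+\kappa_\eps)\ns{\eta}\nb{\varphi}, \label{E:Ca}\\
  |b_\eps(L\eta,L\eta,\varphi)-b_g(\eta,\eta,Q\varphi)|&\leq c\eps\ns{\eta}^2\nb{\varphi}, \label{E:Cb}\\
  |\ip{F}{\varphi}-(M_\tau F,gQ\varphi)_\Gamma|&\leq c\eps^{1/2}\|F\|_{L^2(\Oe)}\nb{\varphi}. \label{E:Cf}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{E:Gauss} and \eqref{E:MuV}, the symmetric part of $\nG\eta+n\otimes V(\eta)$ is
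\[
  D_\Gamma(\eta)+\mu(\eta)\,n\otimes n=T+\mu(\eta)I_3,\qquad T=D_\Gamma(\eta)-\mu(\eta)P.
\]
Since $I_3:D(\varphi)=\dv\varphi=0$, \eqref{E:L2} allows us to replace $e_\eps(L\eta,\varphi)$ by $2\nu\ip{T}{\nabla\varphi}$.
We have $T=PTP$, and $\zeta=Q\varphi\in X_g$ satisfies, by \eqref{E:MuV},
\[
  T:\nG\zeta=D_\Gamma(\eta):D_\Gamma(\zeta)+\mu(\eta)\mu(\zeta).
\]
Hence \eqref{E:Q3} gives \eqref{E:Ce}.

By \eqref{E:L1}, \eqref{E:Q2} with $s=i$, and the form of the area element of $\Gamma_\eps^i$,
\[
  |(L\eta,\varphi)_{L^2(\Gamma_\eps^i)}-(\eta,Q\varphi)_\Gamma|\leq c\eps\nl{\eta}\nb{\varphi}.
\]
This, \eqref{E:Ce}, and $\gamma_\eps^i\leq c\eps$ imply \eqref{E:Ca}.

For \eqref{E:Cb}, use $|L\eta\otimes L\eta-\eta\otimes\eta|\leq c\eps|\eta|^2$, the embedding $H^1(\Gamma)\subset L^4(\Gamma)$, and \eqref{E:Q3} with $T=\eta\otimes\eta$.

Finally, the substitution $r=\eps h(y,s)$ shows that
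\begin{equation} \label{E:M}
  MF=\frac1g\int_0^1F\,\partial_sh\,ds.
\end{equation}
As $Q\varphi$ is tangential, the difference in \eqref{E:Cf} is the integral of $F\cdot(m\varphi-(\partial_sh)Q\varphi)$ over $Z$.
Since $m-\partial_sh=O(\eps)$, \eqref{E:Q2} bounds it by $c\eps\|F\|_{L^2(Z)}\nb{\varphi}$.
\end{proof}

\subsection{Uniform coerciveness}

\begin{lemma} \label{L:Gar}
Every $u\in H^1(\Oe)^3$ with $u\cdot n_\eps=0$ on $\Gamma_\eps$ satisfies
\[
  \nb{u}^2\leq c\bigl(e_\eps(u,u)+\|u\|_{L^2(Z)}^2\bigr).
\]
\end{lemma}

\begin{proof}
Choose $u_k\in C^\infty(\overline{\Oe})^3$ and $\phi_k\in C_c^\infty(\Oe)$ converging in $H^1$ to $u$ and to $u\cdot N\in H_0^1(\Oe)$.
The $C^2$ fields $u_k+(\phi_k-u_k\cdot N)N$ are tangent to $\Gamma_\eps$ and converge to $u$ in $H^1$.
So we may assume that $u\in C^2(\overline{\Oe})^3$.

Put $\beta=u\cdot(u\cdot\nabla)N$.
Differentiating $u\cdot N=0$ along $u$ on $\Gamma_\eps$ gives $N\cdot(u\cdot\nabla)u=-\beta$ there.
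Thus $Y=(u\cdot\nabla)u-(\dv u)u+\beta N$ is tangent to $\Gamma_\eps$, and
\[
  0=\int_{\Oe}\dv Y\,dx=\int_{\Oe}\bigl\{2|D(u)|^2-|\nabla u|^2-(\dv u)^2+\dv(\beta N)\bigr\}\,dx.
\]
By \eqref{E:N}, $|\dv(\beta N)|\leq c|u|(|u|+|\nabla u|)$.
Young's inequality completes the proof.
\end{proof}

In case (A3), let $\Pi$ be the projection onto the finite dimensional space $\mathcal{K}_g=\mathcal{R}_g|_\Gamma$ that is orthogonal for $(g\,\cdot,\cdot)_\Gamma$.
In cases (A1) and (A2), let $\Pi=0$.

\begin{lemma} \label{L:Coer}
For all small $\eps$ and all $w\in X_\eps$,
\begin{equation} \label{E:Coer}
  \nb{w}^2\leq c\bigl(a_\eps(w,w)+\nl{\Pi Qw}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, along some sequence $\eps\to0$, there are $w_\eps\in X_\eps$ with $\nb{w_\eps}=1$, $a_\eps(w_\eps,w_\eps)\to0$, and $\Pi Qw_\eps\to0$.
By Lemma \ref{L:Q} and Rellich's theorem, a subsequence of $Qw_\eps$ converges to some $\zeta\in X_g$, weakly in $H^1(\Gamma)$ and strongly in $L^2(\Gamma)$.
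Since $\nb{L\zeta}$ is bounded and $e_\eps(w_\eps,w_\eps)\to0$, \eqref{E:Ce} yields
\[
  e_g(\zeta,\zeta)=\lim e_g(\zeta,Qw_\eps)=\lim e_\eps(L\zeta,w_\eps)=0.
\]
Thus $\zeta\in\mathcal{K}_g$.
In case (A2) this means $\zeta=0$, and in case (A3) we get $\zeta=\Pi\zeta=0$.
In case (A1) the friction term forces $\|w_\eps\|_{L^2(\Gamma_\eps^i)}\to0$, so $\zeta=0$ by \eqref{E:Q2} with $s=i$.
In every case \eqref{E:Q2} now gives $\|w_\eps\|_{L^2(Z)}\to0$.
Then $\nb{w_\eps}\to0$ by Lemma \ref{L:Gar}, a contradiction.
\end{proof}

The next lemma is trivial except in case (A3).

\begin{lemma} \label{L:Rig}
For $u\in\mathcal{V}_\eps$ and $v\in\mathbb{V}_g$,
\begin{equation} \label{E:Pi}
  \nl{\Pi Qu}\leq c\eps\nb{u},\qquad\nl{\Pi v}\leq c\kappa_\eps\nl{v}.
\end{equation}
If $f^\eps$ is as in Theorem \ref{T:Main}, then $\ip{f^\eps}{\varphi}=\ip{\Pe f^\eps}{\varphi}$ for all $\varphi\in X_\eps$.
\end{lemma}

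\begin{proof}
Assume (A3), and fix $z_1,\dots,z_k\in\mathcal{R}_g$ whose restrictions to $\Gamma$ form a basis of $\mathcal{K}_g$, orthonormal for $(g\,\cdot,\cdot)_\Gamma$.
We have $z_j(\Phi(y,s))=z_j(y)+O(\eps)$, so \eqref{E:Vol} and \eqref{E:Q2} give
\[
  0=\ip{u}{z_j}=(gQu,z_j)_\Gamma+O(\eps)\nb{u}.
\]
This is the first bound.
If $\gamma^0+\gamma^1=0$, then $\Pi v=0$.
If not, $\kappa_\eps=\gamma^0+\gamma^1$ is a positive constant, and the second bound is the continuity of $\Pi$.

The flow of $z\in\mathcal{R}_g=\mathcal{R}_0\cap\mathcal{R}_1$ consists of rigid motions that preserve $\Gamma$, $n$, $g_0$, and $g_1$, and hence $\Oe$.
Therefore $\mathcal{R}_g\subset L_\sigma^2(\Oe)$ and $L_\sigma^2(\Oe)=\mathcal{H}_\eps\oplus\mathcal{R}_g$.
The field $f^\eps-\Pe f^\eps$ is orthogonal to both summands.
\end{proof}

\section{Difference estimates for the bulk and surface velocities} \label{S:Diff}

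\subsection{The energy estimate}

\begin{proof}[Proof of Theorem \ref{T:Main}]
We shall choose $\rho\leq1$.
Put $F=\Pe f^\eps$, $U=Lv$, and $w=u^\eps-U\in X_\eps$.

\emph{Step 1: the residual of $U$.}
For $\varphi\in X_\eps$ let
\[
  R(\varphi)=\ip{F}{\varphi}-a_\eps(U,\varphi)-b_\eps(U,U,\varphi).
\]
Since $Q\varphi\in X_g$, we may take $\zeta=Q\varphi$ in \eqref{E:WS} and get
\[
  (M_\tau F,gQ\varphi)_\Gamma-a_g(v,Q\varphi)-b_g(v,v,Q\varphi)=[M_\tau F-f,gQ\varphi].
\]
Comparing term by term with Lemma \ref{L:Form}, and using \eqref{E:Q2}, we find
\begin{equation} \label{E:Res}
  |R(\varphi)|\leq cE\nb{\varphi}.
\end{equation}

\emph{Step 2: testing with $w$.}
Take $\varphi=w$ in \eqref{E:WB}, where $f^\eps$ may be replaced by $F$ by Lemma \ref{L:Rig}.
Integration by parts shows that $b_\eps(u^\eps,w,w)=0$, so
\begin{equation} \label{E:En}
  a_\eps(w,w)=R(w)-b_\eps(w,U,w).
\end{equation}
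By H\"older's inequality, \eqref{E:Sob}, and Lemma \ref{L:L},
\[
  |b_\eps(w,U,w)|\leq c\|w\|_{L^4(Z)}\|U\|_{L^4(Z)}\nb{w}\leq c\ns{v}\nb{w}^2.
\]
Also, $Qw=Qu^\eps-v$ and $\nb{u^\eps}\leq\nb{w}+c$, so \eqref{E:Pi} gives
\begin{equation} \label{E:Piw}
  \nl{\Pi Qw}\leq c\eps\nb{w}+cE.
\end{equation}
Inserting these estimates into \eqref{E:Coer}, we obtain, with a constant $c_*$,
\[
  \nb{w}^2\leq c_*\bigl(\ns{v}+\eps^2\bigr)\nb{w}^2+cE\nb{w}+cE^2.
\]
Choose $\rho\leq1$ and $\eps_0$ so small that $c_*(\rho+\eps_0^2)\leq1/2$.
Then
\begin{equation} \label{E:Key}
  \nb{u^\eps-Lv}=\nb{w}\leq cE.
\end{equation}

\emph{Step 3: conclusion.}
From \eqref{E:Key}, \eqref{E:Sob}, and Lemma \ref{L:L} we get
\[
  \|u^\eps-v\|_{H^1(Z)}+\|\nabla u^\eps-\nG v-n\otimes V(v)\|_{L^2(Z)}\leq cE.
\]
The matrix in the second norm is the orthogonal sum of $P\nabla u^\eps-\nG v$ and $n\otimes(\partial_nu^\eps-V(v))$, so \eqref{E:Main2} follows.
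By \eqref{E:M} and \eqref{E:Exp}, $M$ is bounded from $H^1(Z)$ to $H^1(\Gamma)$ uniformly in $\eps$.
Since $Mu^\eps-v=M(u^\eps-\bar v)$ and $M_\tau u^\eps-v=P(Mu^\eps-v)$, we also obtain \eqref{E:Main1}.
\end{proof}

\subsection{The range of \texorpdfstring{$\rho$}{rho}}

\begin{proof}[Proof of Proposition \ref{P:Rho}]
Fix $\rho$ with $\theta=c_ac_b\rho<1$.
Step 1, \eqref{E:En}, \eqref{E:Piw}, and Step 3 remain valid with constants depending on $\rho$, so it suffices to prove \eqref{E:Key}.
Taking $\varphi=u^\eps$ in \eqref{E:WB} and using \eqref{E:Cf} and \eqref{E:Force}, we get $a_\eps(u^\eps,u^\eps)\leq c\nb{u^\eps}$.
By \eqref{E:Coer} and \eqref{E:Pi}, $\nb{u^\eps}\leq c$, and hence $\nb{w}\leq c$.

Let $\zeta=Qw$.
Interpolation between \eqref{E:Q2} and \eqref{E:Sob} gives $\|w-\zeta\|_{L^3(Z)}\leq c\eps^{1/2}\nb{w}$.
With $\|U\|_{L^6(Z)}\leq c$ and \eqref{E:L1}, this yields $\|w\otimes U-\zeta\otimes v\|_{L^2(Z)}\leq c\eps^{1/2}\nb{w}$.
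Thus, by \eqref{E:Q3} with $T=\zeta\otimes v$,
\[
  |b_\eps(w,U,w)|\leq c_b\rho\ns{\zeta}^2+c\eps^{1/2}\nb{w}^2.
\]
If $\gamma^0+\gamma^1=0$, then (A2) or (A3) is imposed, so $\zeta-\Pi\zeta\in\mathbb{V}_g$ in all cases.
As $\Pi$ has finite rank, it follows that
\[
  \ns{\zeta}^2\leq c_aa_g(\zeta,\zeta)+c\ns{\zeta}\nl{\Pi\zeta}.
\]
Next, expanding $a_\eps(w-L\zeta,w-L\zeta)\geq0$ and using \eqref{E:Ca} and $QL\zeta=\zeta$, we find
\[
  a_g(\zeta,\zeta)\leq a_\eps(w,w)+c(\eps+\kappa_\eps)\nb{w}^2.
\]
We combine the last three displays with \eqref{E:Res}, \eqref{E:En}, \eqref{E:Piw}, and $\kappa_\eps\nb{w}\leq cE$ to get
\[
  (1-\theta)\,a_\eps(w,w)\leq c\eps^{1/2}\nb{w}^2+cE\nb{w}.
\]
For small $\eps$, this together with \eqref{E:Coer} and \eqref{E:Piw} gives \eqref{E:Key}.
\end{proof}

\end{document}
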